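\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator\Deg{d}
\let\eps\varepsilon
\let\emptyset\varnothing

\begin{document}

\title{Distinct degrees from minimal obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\hom(G)$ for the largest order of a clique or independent set in a graph $G$. Narayanan and Tomon proved that every $n$-vertex graph $G$ has an induced subgraph with at least $(n/\hom(G))^{1/2}/250$ distinct degrees. We give a short proof of this theorem, with $2$ in place of $250$, in which the analysis of a random induced subgraph is replaced by one alternating sum. The same idea gives a short proof of their second theorem in a stronger form: if no induced subgraph of $G$ has $k$ distinct degrees, then $n \le (k-1)\hom(G)+2k^3$.
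\end{abstract}

\maketitle

\section{Introduction}
Cliques and independent sets are together known as \emph{homogeneous} sets, and $\hom(G)$ denotes the largest size of such a set in a graph $G$. By the classical results of Erd\H{o}s and Szekeres~\cite{ES} and Erd\H{o}s~\cite{E47}, the least value of $\hom(G)$ among $n$-vertex graphs has order $\log n$, and this order is attained by random graphs. A recurring theme in Ramsey theory is that a graph whose homogeneous sets are all small must, like a random graph, have a rich supply of induced subgraphs.

One measure of this richness is $f(G)$, the maximum number of distinct degrees in an induced subgraph of $G$. Bukh and Sudakov~\cite{BS} confirmed a conjecture of Erd\H{o}s, Faudree and S\'os (see~\cite{E92}) by showing that $\hom(G)=O(\log n)$ forces $f(G)=\Omega(n^{1/2})$. Narayanan and Tomon~\cite[Theorem~1.1]{NT} then proved that $f(G)\ge (n/\hom(G))^{1/2}/250$ for all graphs. Better exponents have since been obtained, by considerably longer arguments, by Jenssen, Keevash, Long and Yepremyan~\cite{JKLY} for Ramsey graphs and by Long and Ploscaru~\cite{LP1,LP2} in general. All of this work rests on anti-concentration estimates for the degrees in a random induced subgraph.

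Our main purpose is to prove the theorem of Narayanan and Tomon without such estimates. The argument also improves the constant.

\begin{theorem}\label{thm1}
Every $n$-vertex graph $G$ satisfies
\[f(G)\ge \frac12\left(\frac{n}{\hom(G)}\right)^{1/2}.\]
\end{theorem}

We keep one step of the original proof, a bound on a sum of reciprocals that comes from the Caro--Wei argument. The rest of that proof (the random induced subgraph and its degree graph, the binomial estimate, and the inequalities of Cauchy--Schwarz, Markov and Hoeffding) is no longer needed. In its place we use a special case of a lemma of Linial and Radhakrishnan~\cite{LR} on covering the cube by hyperplanes. Both ingredients are proved in full below.

The same two ingredients deal with graphs that have very large homogeneous sets.

\begin{theorem}\label{thm2}
If $G$ is an $n$-vertex graph and $k$ is an integer with $f(G)<k$, then
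\[n\le (k-1)\hom(G)+2k^3.\]
In particular, if $\eps>0$, $n\ge 2k^3(k-1+\eps)/\eps$ and $\hom(G)<n/(k-1+\eps)$, then $f(G)\ge k$.
\end{theorem}

The last assertion is the second main result of Narayanan and Tomon~\cite[Theorem~1.2]{NT}, whose proof needs $n$ to be exponentially large in $k$. It was shown in~\cite{JKLY} that the term $2k^3$ may be dropped when $\hom(G)$ exceeds a large multiple of $k^9$; we do not recover that exact statement. Both of those proofs first find an approximate structure for the whole graph, and ours avoids this step.

Section~\ref{prelim} contains the notation and the two ingredients. Theorem~\ref{thm1} is deduced in Section~\ref{small} and Theorem~\ref{thm2} in Section~\ref{large}. Section~\ref{conc} records a consequence and a question.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Throughout, $G=(V,E)$ is a graph on $n\ge1$ vertices and $h=\hom(G)$. We write $\Gamma(x)$ for the set of neighbours of $x$, put $\Deg_U(x)=|\Gamma(x)\cap U|$, and let $X^{(2)}$ be the set of two-element subsets of $X$.

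A vertex $v\notin\{x,y\}$ \emph{splits} the pair $\{x,y\}$ if it is adjacent to exactly one of $x$ and $y$. The number of vertices of $W$ that split $\{x,y\}$ is denoted by $\delta_W(x,y)$. A set $U$ \emph{separates} $\{x,y\}$ if $\Deg_U(x)\ne\Deg_U(y)$.

Given $X\subset V$, a family $F\subset X^{(2)}$ is \emph{$X$-separable} if a single set $U$ with $X\subset U\subset V$ separates every pair in $F$. An \emph{obstruction in $X$} is an inclusion-minimal subfamily of $X^{(2)}$ that is not $X$-separable; it is necessarily non-empty. If $|X|>f(G)$, then $X^{(2)}$ is not $X$-separable, so there is an obstruction in $X$.

\subsection{A graph theoretic estimate}
The first ingredient is taken from the proof of~\cite[Theorem~1.1]{NT}; the random ordering is the usual proof of the theorem of Caro~\cite{Caro} and Wei~\cite{Wei}.

\begin{proposition}\label{harmonic}
If $x\in V$ and $W\subset V\setminus\{x\}$, then
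\[\sum_{y\in W}\frac{1}{\delta_W(x,y)+1}\le 2h.\]
If $x$ is adjacent to all of $W$ or to none of $W$, then the sum is at most $h$.
\end{proposition}

\begin{proof}
Suppose that $x$ has no neighbour in $W$, so that $\delta_W(x,y)=\Deg_W(y)$ for $y\in W$. In a uniformly random ordering of $W$, the vertices with no earlier neighbour form an independent set, and its expected size is the given sum. The case $W\subset\Gamma(x)$ follows by passing to the complement of $G$. In general, apply these two cases to $W\setminus\Gamma(x)$ and $W\cap\Gamma(x)$, noting that shrinking $W$ cannot increase $\delta_W$.
\end{proof}

\subsection{An algebraic estimate}
The second ingredient says that the pairs in a small obstruction are split by few vertices. It is an instance of the bound of Linial and Radhakrishnan~\cite{LR} on the number of variables in any one equation of a minimal hyperplane cover of the cube, and the proof is the polynomial argument of Alon and F\"uredi~\cite{AF}. Ahadi and Alipour~\cite{AA} recently applied the same bound to multiset colourings of graphs.

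\begin{proposition}\label{obstruction}
If $F$ is an obstruction in $X$, then $\delta_{V\setminus X}(x,y)\le 2|F|-2$ for every $\{x,y\}\in F$.
\end{proposition}

\begin{proof}
Let $m=|F|$, and suppose that at least $2m-1$ vertices outside $X$ split $\{x,y\}$. By minimality, some $U\supset X$ separates all the pairs in $F'=F\setminus\{\{x,y\}\}$, and then $\Deg_U(x)=\Deg_U(y)$. Replacing $U$ by $U\triangle\{v\}$, where $v$ splits $\{x,y\}$, changes $\Deg_U(x)-\Deg_U(y)$ by $1$ or $-1$. Choose a set $T\subset V\setminus X$ of $m$ such vertices, all giving the same sign. Then $U\triangle R$ contains $X$ and separates $\{x,y\}$ for every non-empty $R\subset T$, so it fails to separate some pair in $F'$. Hence, with each pair ordered arbitrarily, the product
\[P(R)=\prod_{\{a,b\}\in F'}\bigl(\Deg_{U\triangle R}(a)-\Deg_{U\triangle R}(b)\bigr)\]
vanishes for every non-empty $R\subset T$, while $P(\emptyset)\ne0$.

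Each of the $m-1$ factors is an affine function of the $m$ indicator variables $\mathbf 1[v\in R]$ with $v\in T$. Every monomial of $P$ therefore omits one of these variables, and so contributes zero to $\sum_{R\subset T}(-1)^{|R|}P(R)$. This is a contradiction, since that sum equals $P(\emptyset)$.
\end{proof}

\section{Small homogeneous sets}\label{small}
The two propositions bound the same sum from opposite sides. An obstruction with $m$ pairs supplies $m$ reciprocals, each larger than $1/(2m)$, so its total exceeds $1/2$ whatever the value of $m$. On the other hand, the average reciprocal is only $O(h/n)$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $f=f(G)$. We may assume that $n>f$, as otherwise the bound is trivial. Every set $X$ of $f+1$ vertices has an obstruction $F$, so Proposition~\ref{obstruction} gives
\begin{equation}\label{lower}
\sum_{\{x,y\}\in X^{(2)}}\frac{1}{\delta_{V\setminus X}(x,y)+1}\ge\frac{|F|}{2|F|-1}>\frac12.
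\end{equation}

Now let $X=\{x_1,\dots,x_{f+1}\}$ come from a uniformly random sequence of distinct vertices. Given $x_1,\dots,x_f$, the vertex $x_{f+1}$ is uniform in $W=V\setminus\{x_1,\dots,x_f\}$, and $\delta_{V\setminus X}(x_1,x_{f+1})=\delta_W(x_1,x_{f+1})$. By Proposition~\ref{harmonic}, the term of~\eqref{lower} belonging to $\{x_1,x_{f+1}\}$ has expectation at most $2h/(n-f)$. By symmetry, so does every other term, and thus
\[\frac12<\binom{f+1}{2}\frac{2h}{n-f}.\]
It follows that $n\le 2f(f+1)h+f-1\le 4f^2h$, as required.
\end{proof}

\section{Large homogeneous sets}\label{large}
We now turn to Theorem~\ref{thm2}. As in~\cite{NT} and~\cite{JKLY}, pairs of vertices with similar neighbourhoods are treated differently from the other pairs. Here, Proposition~\ref{obstruction} lets us ignore the other pairs altogether. We take a maximal set $X$ whose similar pairs can be separated, and show that each vertex of $X$ prevents only about $h$ vertices from joining $X$.

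\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\rho(x,y)=|\Gamma(x)\triangle\Gamma(y)|$, and note that $\rho$ obeys the triangle inequality. Call two distinct vertices $x$ and $y$ \emph{close} if $\rho(x,y)\le k^2$, and call a set $X$ \emph{good} if the family of its close pairs is $X$-separable. Single vertices are good, and so are subsets of good sets.

No set $X$ of size $k$ is good. Indeed, such a set has an obstruction, and by Proposition~\ref{obstruction} every pair $\{x,y\}$ of this obstruction is close, since
\[\rho(x,y)\le\delta_{V\setminus X}(x,y)+k\le 2\binom k2+k=k^2.\]

Fix a maximal good set $X$, so that $1\le|X|\le k-1$, and a set $U\supset X$ that separates its close pairs. Let $H$ be the graph on $X$ whose edges are the pairs with $\rho\le 2k^2$, and let $W$ consist of the vertices outside $X$ that split no edge of $H$. Fix a spanning tree in each component of $H$. A vertex outside $X$ that splits an edge of $H$ also splits one of the at most $k-2$ edges of these trees, so
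\begin{equation}\label{discard}
n-|W|\le (k-1)+2k^2(k-2).
\end{equation}
For $y\in W$, let $X_y$ be the set of vertices of $X$ that are close to $y$.

\begin{claim}\label{blocked}
For each $y\in W$, the set $X_y$ is non-empty, and $\delta_W(x,y)+1\le|X_y|$ for all $x\in X_y$.
\end{claim}

\begin{proof}
Let $U'$ range over the sets that contain $y$ and agree with $U$ outside $W$. By the definition of $W$, we have
\begin{equation}\label{frozen}
\Deg_{U'}(a)-\Deg_{U'}(b)=\Deg_U(a)-\Deg_U(b)\qquad\text{for every edge $ab$ of $H$.}
\end{equation}
So each $U'$ contains $X\cup\{y\}$ and separates the close pairs of $X$. As $X\cup\{y\}$ is not good, for each $U'$ there is some $x'\in X_y$ with $\Deg_{U'}(y)=\Deg_{U'}(x')$. In particular, $X_y\ne\emptyset$.

Fix $x\in X_y$. The set $X_y$ is a clique of $H$ by the triangle inequality, so~\eqref{frozen} shows that $\Deg_{U'}(y)-\Deg_{U'}(x)$ is always one of the at most $|X_y|$ numbers $\Deg_U(x')-\Deg_U(x)$ with $x'\in X_y$. But this difference takes $\delta_W(x,y)+1$ values, because each vertex of $W$ that splits $\{x,y\}$ may be put into $U'$ or left out freely.
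\end{proof}

For $x\in X$, let $W_x$ be the set of vertices of $W$ that are close to $x$. By Claim~\ref{blocked},
\begin{equation}\label{count}
|W|\le\sum_{y\in W}\sum_{x\in X_y}\frac1{\delta_W(x,y)+1}=\sum_{x\in X}\sum_{y\in W_x}\frac1{\delta_W(x,y)+1}.
\end{equation}
We bound the last inner sum using a count from~\cite[Proposition~2.1]{NT}. Put $A=W_x\cap\Gamma(x)$ and $B=W_x\setminus\Gamma(x)$, and let $a\in A$ and $b\in B$. If $ab\in E$, then $b$ splits $\{x,a\}$; otherwise $a$ splits $\{x,b\}$. Together with Claim~\ref{blocked}, this gives
\[|A||B|\le\sum_{y\in W_x}\delta_W(x,y)\le k(|A|+|B|),\]
so one of $A$ and $B$ has at most $2k$ elements. That set contributes at most $2k$ to the inner sum, and the other contributes at most $h$ by the second part of Proposition~\ref{harmonic}. From~\eqref{discard} and~\eqref{count}, we obtain
\[n\le (k-1)(h+2k)+(k-1)+2k^2(k-2)\le (k-1)h+2k^3.\]
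Finally, if also $h<n/(k-1+\eps)$, then this inequality yields $\eps n/(k-1+\eps)<2k^3$, which proves the second assertion of the theorem.
\end{proof}

\section{Conclusion}\label{conc}
Narayanan and Tomon~\cite{NT} conjectured that $f(G)=\Omega(n/\hom(G))$ whenever $\hom(G)>n^{1/2}$. This follows from~\cite{JKLY} when $\hom(G)\ge n^{9/10}$, and it was proved in the whole range up to a polylogarithmic factor in~\cite{LP1}. Theorem~\ref{thm2} gives it, with no such factor, for $\hom(G)\ge n^{2/3}$. Indeed, writing $f=f(G)$ and taking $k=f+1\le2f$, we get $n\le fh+16f^3$. If $h\ge n^{2/3}$ and $f<n/(4h)$, then both terms on the right are less than $n/4$, which is absurd. Hence $f\ge n/(4h)$ in this range.

The cubic term arises only from the vertices discarded in~\eqref{discard}. Reducing it to a quadratic term would settle the conjecture, and would also imply Theorem~\ref{thm1} up to the constant.

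\begin{question}
Is there a constant $C$ such that $n\le C\bigl(f(G)\hom(G)+f(G)^2\bigr)$ for every $n$-vertex graph $G$?
\end{question}

\end{document}
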